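\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Large global solutions of the Ericksen-Leslie system]{Global classical solutions with large data of the Ericksen-Leslie system for the Oseen-Frank model in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a twisted director prevents blow-up in the three dimensional Ericksen-Leslie system for the Oseen-Frank model. Suppose that the Frank constants satisfy $k_3>2k_2$. For a smooth initial velocity of any size, with no symmetry or structural condition, the solution is global and smooth as soon as the initial director is a helix of sufficiently small pitch. Large perturbations of the phase of the helix are allowed, and all coefficients of the system stay fixed. The condition $k_3>2k_2$ is the stability threshold of the helix, and it fails in the one-constant model. As the pitch tends to zero, the velocity converges to a solution of a layered Navier-Stokes system.
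\end{abstract}
\maketitle

\section{\bf Introduction}

In a nematic liquid crystal the molecules move freely but share a local orientation, which is described by a unit vector field $u$. Following Oseen \cite{Os} and Frank \cite{Fr}, a distortion of $u$ stores the energy density
\begin{equation}\label{W}
W(u,\D u)=k_1(\dv u)^2+k_2(u\cdot\curl u)^2+k_3|u\times\curl u|^2,
\end{equation}
where $k_1,k_2,k_3>0$ are the splay, twist and bend constants. We omit the saddle-splay term, since it only modifies the pressure below. The dynamic theory is due to Ericksen \cite{Er} and Leslie \cite{Le}. We study it in $\R^3$ in the form used in \cite{HX,HLX,HM}:
\begin{align}
&\p_tv^i+(v\cdot\D)v^i+\D_ip=\Delta v^i-\D_j(\D_iu^kW_{p^k_j}),\label{E1}\\
&\D\cdot v=0,\label{E2}\\
&\p_tu+(v\cdot\D)u=h-(h\cdot u)u,\qquad h^i=\D_jW_{p^i_j}-W_{u^i}.\label{E3}
\end{align}
Here $v$ is the velocity and $p$ is the pressure. The case $k_1=k_2=k_3$ is called the simplified system.

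In dimension two there is a theory for large data. Global weak solutions with finitely many singular times were constructed by Lin-Lin-Wang \cite{LLW} and Hong \cite{Ho} for the simplified system, and by Hong-Xin \cite{HX} and Wang-Wang \cite{WW} for unequal constants. In dimension three, Lin-Wang \cite{LW} obtained global weak solutions of the simplified system for directors in a hemisphere, and Huang-Lin-Liu-Wang \cite{HLLW} showed that smooth solutions can blow up.

The three dimensional theory of regular solutions is mostly local in time or perturbative. For the Ginzburg-Landau approximation, Lin-Liu \cite{LL} and Wu-Xu-Liu \cite{WXL} proved global regularity when the viscosity is large compared with the data. Wang \cite{Wa} and Hineman-Wang \cite{HW} treated the simplified system for data which are small in $BMO^{-1}\times BMO$ and in $L^3_{uloc}$ respectively. For unequal constants, Hong-Li-Xin \cite{HLX} constructed local strong solutions. Hong-Mei \cite{HM} proved local existence when $(v_0,\D u_0)$ is small in $L^3_{uloc}$, and global existence when it is small in $L^3$.

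Our purpose is to obtain global regular solutions with no restriction on the size or the form of the velocity. When $u$ is constant, \eqref{E1}-\eqref{E3} is the Navier-Stokes system. We therefore ask whether a nonconstant director can make the flow regular. The answer is positive, and the mechanism needs unequal Frank constants. Put
\[
n(\theta)=(\cos\theta,\sin\theta,0),\qquad m(\theta)=(-\sin\theta,\cos\theta,0),\qquad e_3=(0,0,1).
\]

\smallskip
\noindent{\bf Definition.} {\it The twisted state with wave number $N\geq1$ is $u_N(x)=n(Nx_3)$. The director with phase $\Phi$ and tilt $\Psi$ relative to $u_N$ is}
\begin{equation}\label{angles}
u=\cos\Psi\,n(\theta)+\sin\Psi\,e_3,\qquad\theta=Nx_3+\Phi.
\end{equation}

The pair $(0,u_N)$ is an equilibrium for all Frank constants, and $\D u_N\in L^3_{uloc}(\R^3)$. We write $H^\infty=\bigcap_kH^k(\R^3)$, $\D_h=(\p_1,\p_2,0)$, $\Delta_h=\p_1^2+\p_2^2$ and $v_h=(v^1,v^2,0)$. Our main result is the following.

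\begin{theorem}\label{thm1}
Assume that $k_3>2k_2$. For every $M>0$ there are constants $N_0$ and $C_M$, depending only on $M,k_1,k_2,k_3$, with the following property. Let $N\geq N_0$, and let $(v_0,\Phi_0,\Psi_0)\in H^\infty$ satisfy $\D\cdot v_0=0$ and
\begin{equation}\label{data}
\|v_0\|_{H^4}+\|(\Phi_0,\Psi_0)\|_{H^5}+N\|\Psi_0\|_{H^1}\leq M.
\end{equation}
Let $u_0$ be the director with phase $\Phi_0$ and tilt $\Psi_0$. Then:
\begin{itemize}
\item[(i)] The system \eqref{E1}-\eqref{E3} with data $(v_0,u_0)$ has a unique global solution of the form \eqref{angles} with $(v,\Phi,\Psi)\in C^\infty([0,\infty);H^\infty)$ and $|\Psi|<1$.
\item[(ii)] For all $t\geq0$,
\[
\|v(t)\|_{L^2}^2+(1+t)\|\D_hv(t)\|_{L^2}^2+\int_0^t\big(\|\D v\|_{L^2}^2+\|\D\D_hv\|_{L^2}^2\big)ds\leq C_M.
\]
\item[(iii)] $\|v(t)\|_{L^\infty}+\|u(t)-u_N\|_{L^\infty}\to0$ as $t\to\infty$.
\end{itemize}
\end{theorem}

In particular, every divergence free $v_0\in H^\infty$, taken with $u_0=u_N$, generates a global smooth solution for all large $N$. To our knowledge, no global regularity theorem for \eqref{E1}-\eqref{E3} in $\R^3$ with fixed coefficients and an arbitrary smooth initial velocity has appeared before.

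The proof has four ingredients. First, we use the total phase $\theta$ as the vertical coordinate. The rapidly oscillating coefficients then become independent of the solution, and the terms of order $N$ cancel in the energy estimate for horizontal derivatives. Second, an elliptic estimate which is uniform in $N$ identifies variables whose vertical derivatives are controlled by the dissipation. This lets us close the estimates without differentiating the system vertically. Third, $v^3$ and the phase satisfy a two dimensional wave equation with speed $\sqrt{2k_2}\,N$ and bounded forcing. Every nonlinear term contains a factor which tends to zero, except for one term which vanishes by the enstrophy identity of plane flows. Finally, the resulting bounds are subcritical, so they keep the solution close to a helix at the scale $1/N$ of the pitch.

Several of these ideas have precedents. Global regularity through fast waves was proved for rotating fluids by Babin-Mahalov-Nicolaenko \cite{BMN}, and our use of dispersion follows Chemin-Desjardins-Gallagher-Grenier \cite{CDGG}. The closest singular limit is that of strong stratification, studied by Widmayer \cite{Wi} and Takada \cite{Ta}. In those problems the large term has constant coefficients, while here it comes from the data and is part of a quasilinear operator with oscillating coefficients. Estimates for $\D_hv$ are a familiar tool for the Navier-Stokes equations (see \cite{KZ}), as are phase coordinates for periodic patterns (see \cite{DSSS}). The waves are analogous to second sound in smectics \cite{dGP}. The combination $k_3-2k_2$ appears in Leslie's analysis of twisted cells \cite{Le2}.

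Our second result identifies the limit flow. Let $\Pi$ be the $L^2$ projection onto horizontal divergence free fields, that is, $\Pi v=v_h-\D_h\Delta_h^{-1}\D_h\cdot v_h$.

\begin{theorem}\label{thm2}
Fix $v_0$ and $M$, and let $v_N$ be the velocities given by Theorem \ref{thm1} for director data satisfying \eqref{data}. As $N\to\infty$, we have $v_N\to\bar v$ in $L^2_{loc}(\R^3\times[0,\infty))$, where $\bar v$ solves
\begin{equation}\label{limit}
\p_t\bar v+\Pi(\bar v\cdot\D_h\bar v)=\Delta\bar v,\qquad\Pi\bar v=\bar v,\qquad\bar v(0)=\Pi v_0.
\end{equation}
It is the only solution in $L^\infty_tL^2_x\cap L^2_tH^1_x\cap L^6_{t,x}$ on bounded time intervals.
\end{theorem}

\begin{remark}
If $k_3<2k_2$, the second variation of the energy at $u_N$ is indefinite for large $N$. This follows from \eqref{Q} by taking zero phase and a fixed nonzero tilt. Thus the state used here is energetically unstable for the simplified system.
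\end{remark}

\begin{remark}
Theorem \ref{thm1} concerns finite energy perturbations of a state of infinite energy. It does not settle the existence or regularity of solutions for an arbitrary initial director. As in \cite{HM}, the Leslie stress is not included.
\end{remark}

In Section 2 we rewrite the system near a twisted state. Section 3 contains the energy estimates, Section 4 the dispersive estimate, and Section 5 the estimates at the scale of the pitch. The theorems are proved in Section 6.

\section{\bf The system near a twisted state}

From now on $\kappa=k_3-2k_2>0$. The constants $C,c>0$ depend only on $k_1,k_2,k_3$, while $C_M$ may also depend on $M$. None of them depends on $N$. We write $\|\cdot\|_r$ for the norm of $L^r(\R^3)$ and $\|\cdot\|=\|\cdot\|_2$. The space $L^2(\R_{x_3};L^6(\R^2))$ is denoted by $L^2_3L^6_h$, and similarly for other exponents. We use the anisotropic Sobolev inequality and the planar Gagliardo-Nirenberg inequality
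\begin{equation}\label{sob}
\|a\|_6\leq C\|\D_ha\|^{2/3}\|\p_3a\|^{1/3},\qquad\|a\|_{L^2_3L^6_h}\leq C\|a\|^{1/3}\|\D_ha\|^{2/3}.
\end{equation}
H\"older's inequality in $L^2_3L^6_h\times L^3\times L^6_3L^2_h$, together with $\|b\|_{L^\infty_3L^2_h}^2\leq2\|b\|\|\p_3b\|$, gives
\begin{equation}\label{tri}
\int|d||a||b|\leq C\|d\|^{1/3}\|\D_hd\|^{2/3}\,\|a\|_3\,\|b\|^{2/3}\|\p_3b\|^{1/3}.
\end{equation}

Let $g_1=-h\cdot\p_\theta u$ and $g_2=-h\cdot\p_\Psi u$. These are the variational derivatives of $\int W$ with respect to $\theta$ and $\Psi$. Since $\D_j(\D_iu^kW_{p^k_j})=\D_iW+h\cdot\D_iu$, the system is equivalent, for $|\Psi|<1$, to \eqref{E2} and
\begin{align}
&\p_tv+v\cdot\D v+\D(p+W)=\Delta v+f,\qquad f=g_1\D\theta+g_2\D\Psi,\label{mom}\\
&\cos^2\Psi\,(\p_t+v\cdot\D)\theta=-g_1,\qquad(\p_t+v\cdot\D)\Psi=-g_2.\label{dir}
\end{align}
For $\rho=(a,b,\gamma)\in\R^3\times\R^3\times\R$, and with $n=n(\theta)$, $m=m(\theta)$, set
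\begin{equation}\label{Q}
\begin{split}
Q(\theta,\rho)={}&k_1(m\cdot a+b_3)^2+k_2(a_3-m\cdot b)^2+2k_2(n\cdot a)^2\\
&+\kappa(n\cdot a+\gamma)^2+k_3(n\cdot b)^2.
\end{split}
\end{equation}

\begin{lemma}\label{expand}
There is a smooth function $F_0(\theta,\rho)$, periodic in $\theta$ and independent of $N$, such that $F_0=Q+O(|\rho|^3)$ and
\[
W=k_2N^2+2k_2N\dv\big(\Phi e_3-\Psi m(\theta)\big)+N^2F_0\big(\theta,N^{-1}\D\Phi,N^{-1}\D\Psi,\Psi\big).
\]
\end{lemma}
\begin{proof}
Write $\p_n=n\cdot\D$ and $\p_m=m\cdot\D$. From \eqref{angles},
\begin{align*}
\dv u&=\cos\Psi\,(\p_m\Phi+\p_3\Psi)-\sin\Psi\,\p_n\Psi,\\
-u\cdot\curl u&=\cos^2\Psi\,(N+\p_3\Phi)-\sin\Psi\cos\Psi\,\p_n\Phi-\p_m\Psi,\\
|u\times\curl u|^2&=\cos^2\Psi\,\big(\cos\Psi\,\p_n\Phi+\sin\Psi\,(N+\p_3\Phi)\big)^2
+(\cos\Psi\,\p_n\Psi+\sin\Psi\,\p_3\Psi)^2.
\end{align*}
Also $\dv(\Phi e_3-\Psi m)=\p_3\Phi-\p_m\Psi+\Psi\p_n\Phi$. These formulas define $F_0$, and its constant and linear terms vanish. At second order, splay contributes $k_1(\p_m\Phi+\p_3\Psi)^2$ to $N^2F_0$, and bend contributes $k_3(\p_n\Phi+N\Psi)^2+k_3(\p_n\Psi)^2$. Twist, minus the divergence term, contributes $k_2$ times
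\[
(\p_3\Phi-\p_m\Psi)^2-2N^2\Psi^2-4N\Psi\p_n\Phi
=(\p_3\Phi-\p_m\Psi)^2+2(\p_n\Phi)^2-2(\p_n\Phi+N\Psi)^2.
\]
The sum is \eqref{Q}.
\end{proof}

We measure the solution at the scale of the pitch by
\[
\Lambda(t)=\|\Psi\|_\infty+N^{-1}\|(v,\D\Phi,\D\Psi)\|_\infty+N^{-2}\|\D(v,\D\Phi,\D\Psi)\|_\infty.
\]

\begin{lemma}\label{local}
For data in $H^\infty$ with $\|\Psi_0\|_\infty<1$, there is a unique maximal solution $(v,\Phi,\Psi)\in C^\infty([0,T^*);H^\infty)$ with $|\Psi|<1$. If $\Lambda\leq\frac12$ on $[0,T^*)$, then $T^*=\infty$.
\end{lemma}
\begin{proof}
This is the standard local theory of quasilinear parabolic systems, with $N$ fixed. We check its hypotheses. With $U=(\Phi,\Psi)$ and the Leray projection $\mathbb P$, the system has the form
\begin{equation}\label{para}
\begin{split}
\p_tv&=\Delta v-\mathbb P\dv\big(v\otimes v+\Sigma(\theta,\Psi,\D U)\big),\\
\operatorname{diag}(\cos^2\Psi,1)\,\p_tU&=a^{jl}(\theta,\Psi)\p_j\p_lU+b(\theta,\Psi,\D U,v).
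\end{split}
\end{equation}
Here $\Sigma$ is the stress in \eqref{E1} minus the constant $2k_2N^2e_3\otimes e_3$. The functions $\Sigma$ and $b$ are smooth and periodic in $\theta$, and they vanish when $(\Psi,\D U,v)=0$. The matrix $a^{jl}\xi_j\xi_l$ is symmetric and bounded below by $c|\xi|^2$, because $W(u,\eta\otimes\xi)\geq\min_ik_i\,|\eta|^2|\xi|^2$.

G\aa rding's inequality and Moser's inequalities give $E_k'\leq A_kE_k$ for energies $E_k\simeq\|v\|_{H^k}^2+\|U\|_{H^{k+1}}^2$, $k\geq3$. The constant $A_k$ depends only on $k$, $N$, the Frank constants, $\|v\|_{C^1}$ and $\|U\|_{C^2}$. Existence follows by Friedrichs regularization as in \cite[Chapter 15]{Tay}, and uniqueness follows from the $L^2\times H^1$ estimate for a difference. Finally, a bound on $\Lambda$ bounds $\p_t\Phi$, and hence $\|v\|_{C^1}+\|U\|_{C^2}$ on finite time intervals.
\end{proof}

Suppose now that $\Lambda\leq\e$. The number $\e\in(0,\frac12)$ depends only on $k_1,k_2,k_3$, and will be decreased finitely many times. The map $x\mapsto y=(x_1,x_2,\theta/N)$ is a diffeomorphism of $\R^3$. Let $X$ be its inverse, and put $a^*=a\circ X$ for any function $a$ of $x$. Define
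\[
w=(\varphi,\psi)=(\Phi^*,\Psi^*),\qquad q=(\D\varphi,\D\psi,N\psi),\qquad J=1-\frac{\p_3\varphi}N,\qquad\tau=\frac{\p_3\psi}N.
\]
Then $X(y)=y-N^{-1}\varphi(y)e_3$ has Jacobian $J$, and
\begin{equation}\label{chain}
\p_j(a^*)=(\p_ja)^*-N^{-1}\p_j\varphi\,(\p_3a)^*,\qquad j=1,2,3.
\end{equation}
In particular,
\begin{equation}\label{grads}
(\D\theta)^*=J^{-1}(Ne_3+\D_h\varphi),\qquad(\D\Psi)^*=\D_h\psi+\tau(\D\theta)^*.
\end{equation}
It follows that
\begin{equation}\label{H}
N^{-1}(\D\Phi,\D\Psi,N\Psi)^*=H(q/N),\qquad H(\rho)=\rho+O(|\rho|^2),
\end{equation}
for a fixed local diffeomorphism $H$ of $\R^7$. Hence
\begin{equation}\label{point}
|q|\leq C\e N,\qquad|\D q|\leq C\e N^2.
\end{equation}
Composition with $X$ changes $L^r$ norms and the norm of $\dot H^1$ by bounded factors.

By Lemma \ref{expand} and \eqref{H}, the elastic energy relative to $u_N$ is
\[
\mathcal E(w)=\int N^2F(Ny_3,q/N)\,dy,\qquad F(\theta,\rho)=Q(\theta,\rho)+O(|\rho|^3),
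\]
where $F$ is smooth for small $\rho$, periodic in $\theta$ and independent of $N$. Let $G=(G_1,G_2)$ be the variational derivative of $\mathcal E$ with respect to $w$.

\begin{lemma}\label{layer}
There is a smooth matrix $\mathcal M=\mathcal M(q/N)$ with $\mathcal M(0)=I$ such that, with $e=(1,0)$,
\begin{equation}\label{weq}
\p_tw+v_h^*\cdot\D_hw+N(v^3)^*e=-\mathcal MG.
\end{equation}
Moreover, for every vector field $\zeta\in H^1$,
\begin{equation}\label{force}
\int f\cdot\zeta\,dx=\int(NG_1e_3+K)\cdot\zeta^*\,dy,\qquad K=G_1\D_h\varphi+G_2\D_h\psi.
\end{equation}
\end{lemma}
\begin{proof}
A variation $(\delta\varphi,\delta\psi)$ at fixed $y$ produces, at fixed $x$, the variations $\delta\theta=\delta\varphi/J$ and $\delta\Psi=\delta\psi+\tau\delta\theta$. Since $dx=J\,dy$, we get $G_1=g_1^*+\tau g_2^*$ and $G_2=Jg_2^*$. With \eqref{grads} this gives \eqref{force}. The same relations, applied to time derivatives, yield
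\begin{align*}
J\big((\p_t+v\cdot\D)\theta\big)^*&=\p_t\varphi+v_h^*\cdot\D_h\varphi+N(v^3)^*,\\
\big((\p_t+v\cdot\D)\Psi\big)^*&=\p_t\psi+v_h^*\cdot\D_h\psi+\tau\big((\p_t+v\cdot\D)\theta\big)^*.
\end{align*}
Thus \eqref{dir} becomes \eqref{weq} with $\mathcal MG=(Jg_1^*/\cos^2\psi,\ g_2^*-\tau g_1^*/\cos^2\psi)$.
\end{proof}

In the coordinates $y$, the vectors $n=n(Ny_3)$ and $m=m(Ny_3)$ do not depend on the solution. They satisfy $\p_3n=Nm$ and $\p_3m=-Nn$. Put
\[
S=\p_m\varphi+\p_3\psi,\qquad A=\p_3\varphi-\p_m\psi,\qquad B=\p_n\varphi+N\psi.
\]
Let $\mathcal Q(w)=\int Q(Ny_3,q)\,dy$, and let $Lw$ be its variational derivative:
\begin{equation}\label{L}
\begin{split}
\tfrac12(Lw)_1&=-\dv\mathcal J,\qquad\mathcal J=k_1Sm+k_2Ae_3+(2k_2\p_n\varphi+\kappa B)n,\\
\tfrac12(Lw)_2&=-k_1\p_3S+k_2\p_mA-k_3\p_n^2\psi+\kappa NB.
\end{split}
\end{equation}
The operator $L$ commutes with $\p_1$ and $\p_2$.

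In general $q$ oscillates at frequency $N$, so $\p_3q$ is large. We therefore also use
\[
\sigma=(\D\varphi,\D_h\psi,S,B).
\]
Each of $q$ and $\sigma$ is obtained from the other by a smooth periodic matrix function of $Ny_3$. Hence
\begin{equation}\label{equiv}
\begin{gathered}
|q|\simeq|\sigma|,\qquad|\D_hq|\simeq|\D_h\sigma|,\\
|\D q|\leq C(|\D\sigma|+N|\sigma|),\qquad|\D\sigma|\leq C(|\D q|+N|q|).
\end{gathered}
\end{equation}
The same relations hold for horizontal derivatives of $q$ and $\sigma$.

\begin{lemma}\label{linear}
For every $w\in H^\infty$,
\begin{gather}
c\|q\|^2\leq\mathcal Q(w)\leq C\|q\|^2,\label{coer}\\
\|\D\sigma\|+N\|(\D_h\psi,S,B)\|\leq C\|Lw\|.\label{ell}
\end{gather}
\end{lemma}
\begin{proof}
The form $\mathcal Q$ controls the $L^2$ norms of $S$, $A$, $\p_n\varphi$, $\p_n\psi$ and $N\psi=B-\p_n\varphi$. Integration by parts gives $\int(\p_m\varphi\,\p_3\psi-\p_3\varphi\,\p_m\psi)=\int N\psi\,\p_n\varphi$. Therefore
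\[
\|S\|^2+\|A\|^2=\|\p_mw\|^2+\|\p_3w\|^2+2\int N\psi\,\p_n\varphi,
\]
and \eqref{coer} follows.

For $i=1,2$ we have $2\mathcal Q(\p_iw)=-\int Lw\cdot\p_i^2w$. So \eqref{coer} gives $\|\D_hq\|\leq C\|Lw\|$. This bounds $\D_h\sigma$, $\D\D_hw$ and $N\D_h\psi$. The first line of \eqref{L} then bounds $\p_3A$. Since $\p_3\p_m\psi=\p_m\p_3\psi-\p_n(N\psi)$, it also bounds $\p_3^2\varphi$.

Finally, the second line of \eqref{L} and the definition of $B$ give
\begin{equation}\label{ode}
-k_1\p_3S+\kappa NB=r_1,\qquad\p_3B-NS=r_2,
\end{equation}
where $r_2=\p_n\p_3\varphi$ and $\|r_1\|+\|r_2\|\leq C\|Lw\|$. Multiplying the first equation by $B$ and using the second, we obtain
\[
k_1N\|S\|^2+\kappa N\|B\|^2=\int(r_1B-k_1r_2S).
\]
Thus $N\|(S,B)\|\leq C\|Lw\|$, and \eqref{ode} gives the same bound for $\p_3S$ and $\p_3B$.
\end{proof}

We record the structure of the nonlinear part of $G$. Let $r=\p_\rho(F-Q)$, so that $r=O(|\rho|^2)$, and put
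\[
\mathcal R=(\mathcal R_1,\mathcal R_2,\mathcal R_3)=Nr(Ny_3,q/N)\in\R^3\times\R^3\times\R.
\]
Then
\begin{equation}\label{R}
G-Lw=(-\dv\mathcal R_1,\ -\dv\mathcal R_2+N\mathcal R_3).
\end{equation}
For $\p=\p_1$ or $\p_2$, the chain rule, \eqref{point} and \eqref{equiv} give
\begin{gather}
N|\mathcal R|\leq C|\sigma|^2,\qquad N|\p\mathcal R|\leq C|\sigma||\p\sigma|,\qquad|G|+|\D\sigma|\leq CN^2,\label{R1}\\
|G-Lw|\leq C\big(\e|\D\sigma|+|\sigma|^2\big),\label{R2}\\
|\p G-L\p w|\leq C\big(\e|\D\p\sigma|+|\sigma||\p\sigma|+N^{-1}|\D\sigma||\p\sigma|\big).\label{R3}
\end{gather}

\section{\bf Key a priori estimates}

In this section the solution satisfies $\Lambda\leq\e$ on a time interval starting at $0$. We set
\begin{gather*}
E=\tfrac12\|v\|^2+\mathcal E(w),\qquad D=\|\D v\|+\|G\|+\|Lw\|,\\
Y^2=\sum_{i=1}^2\Big(\tfrac12\|\p_iv\|^2+\mathcal Q(\p_iw)\Big),\qquad Z^2=\sum_{i=1}^2\big(\|\D\p_iv\|^2+\|L\p_iw\|^2\big).
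\end{gather*}
Lemma \ref{linear}, applied to $w$ and to $\p_iw$, shows that
\begin{equation}\label{YZ}
Y\simeq\|\D_hv\|+\|\D_h\sigma\|,\qquad Y+\|\D\sigma\|\leq CD,\qquad\|\D\D_h\sigma\|\leq CZ.
\end{equation}

\begin{lemma}\label{energy}
We have $E\simeq\|v\|^2+\|\sigma\|^2$ and
\begin{equation}\label{en}
\frac{dE}{dt}+\|\D v\|^2+\tfrac12\|G\|^2\leq0,\qquad\|Lw\|\leq C(1+E^{1/2}Y)\|G\|.
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from \eqref{coer}, since $|\mathcal E-\mathcal Q|\leq C\e\|q\|^2$. Multiply \eqref{mom} by $v$ and \eqref{weq} by $G$. The coupling terms cancel by \eqref{force}, and $|\mathcal M-I|\leq C\e$. This gives the differential inequality.

For $i=1,2$, we have
\[
-\int G\cdot\p_i^2w=\int F_{\rho\rho}(Ny_3,q/N)[\p_iq,\p_iq]\geq2\mathcal Q(\p_iw)-C\e\|\p_iq\|^2.
\]
Hence $\|\D_h\sigma\|\leq C\|G\|$. By \eqref{R2}, \eqref{ell}, \eqref{sob} and $\|\sigma\|_4^2\leq\|\sigma\|^{1/2}\|\sigma\|_6^{3/2}$,
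\[
\|Lw\|\leq\|G\|+C\e\|Lw\|+C\|\sigma\|^{1/2}\|\D_h\sigma\|\,\|Lw\|^{1/2}.
\]
Thus $\|Lw\|\leq C\|G\|+C\|\sigma\|\|\D_h\sigma\|^2$, which proves the last claim.
\end{proof}

We split the velocity into a slow and a fast part, and group the fast part with $\sigma$:
\[
v^s=\Pi v,\qquad v^f=v-\Pi v,\qquad\omega=(v^f,\sigma).
\]
Here $v^f$ and $\sigma$ are both regarded as functions on $\R^3$, each in its own variables. Since $\Pi$ is an $L^2$ Fourier multiplier, \eqref{YZ} and \eqref{sob} give
\begin{equation}\label{om}
\|\D_h\omega\|\leq CY,\qquad\|\D\D_h\omega\|\leq CZ,\qquad\|v\|_6+\|\omega\|_6\leq CD^{1/3}Y^{2/3}.
\end{equation}

\begin{lemma}\label{horizontal}
We have
\begin{equation}\label{key}
\frac{d}{dt}Y^2+\tfrac12Z^2\leq C(I_1+I_2+I_3),
\end{equation}
where
\begin{align*}
I_1&=D^{1/3}Y^{2/3}Z\,\|\D_h\omega\|_3,\\
I_2&=\int\Big(|\sigma|^2|(\D_hv)^*|^2+\big(|v^*|^2+|\sigma|^2\big)|\D_h\sigma|^2\Big)dy,\\
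I_3&=N^{-2/5}Y^{16/5}D^{6/5}Z^{4/5}.
\end{align*}
\end{lemma}
\begin{proof}
Put $I=I_1+I_2+I_3$. Let $\p$ be $\p_1$ or $\p_2$, and let $\ell=L\p w$.

{\it Step 1. Three error estimates.} The function $d=(Lw,\D\sigma)$ satisfies $\|d\|\leq CD$ and $\|\D_hd\|\leq CZ$. By \eqref{R2}, $|G|\leq C(|d|+|\sigma|^2)$. We apply \eqref{tri} with $a=\D_h\sigma$, and with $b=\D_h\sigma$ or $b=(\D_hv)^*$. This gives
\begin{equation}\label{err1}
\int(|G|+|\D\sigma|)\,|\D_h\sigma|\,\big(|\D_h\sigma|+|(\D_hv)^*|\big)\leq C(I_1+I_2).
\end{equation}

Next, $|\D\D_hw|\leq C|\D_h\sigma|$. Sobolev's inequality and interpolation give
\[
\|\D_hw\|_{10}\leq C\|\D_h\sigma\|_{30/13}\leq CY^{4/5}Z^{1/5}.
\]
The function $d_1=|G|+|(\D v)^*|$ satisfies $d_1\leq CN^2$ and $\|d_1\|\leq CD$. Hence
\begin{equation}\label{err2}
N^{-2}\int d_1^2|\D_hw|^4\leq CN^{-2/5}\int d_1^{6/5}|\D_hw|^4\leq CI_3.
\end{equation}

Finally, $|\mathcal M-I|\leq C\e$ and $|\p\mathcal M|\leq CN^{-1}|\p\sigma|$. By \eqref{R1}, $N^{-2}(|G|+|\D\sigma|)^2\leq C(|G|+|\D\sigma|)$. So \eqref{R3} and \eqref{err1} imply
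\begin{equation}\label{err3}
\|\p G-\ell\|+\|\p(\mathcal MG)-\ell\|\leq C\e Z+CI^{1/2}.
\end{equation}

{\it Step 2. The director.} Differentiating \eqref{weq} and using \eqref{chain}, we get
\[
\p_t\p w+N(\p v^3)^*e+\ell=\p\varphi\,(\p_3v^3)^*e-\p(v_h^*\cdot\D_hw)-\big(\p(\mathcal MG)-\ell\big).
\]
Since $\p_3v^3=-\D_h\cdot v_h$, the first two terms on the right are bounded pointwise by
\[
C\big(|\sigma||(\D_hv)^*|+|v^*||\D_h\sigma|+N^{-1}|(\D v)^*||\D_hw|^2\big).
\]
Multiply by $\ell$ and integrate. By \eqref{err2} and \eqref{err3},
\begin{equation}\label{step2}
\frac d{dt}\mathcal Q(\p w)+\|\ell\|^2+N\int\ell_1(\p v^3)^*\leq C\e Z^2+CZI^{1/2}.
\end{equation}

{\it Step 3. The elastic force.} Multiplying \eqref{mom} by $-\p^2v$ gives
\begin{equation}\label{step3}
\frac12\frac d{dt}\|\p v\|^2+\|\D\p v\|^2=-\int(\p v\cdot\D v)\cdot\p v-\int f\cdot\p^2v.
\end{equation}
By \eqref{chain}, $(\p^2v)^*=\p[(\p v)^*]+N^{-1}\p\varphi\,(\p_3\p v)^*$. So \eqref{force} and an integration by parts yield
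\begin{align*}
-\int f\cdot\p^2v={}&N\int\p G_1\,(\p v^3)^*+\int\p K\cdot(\p v)^*\\
&-\int G_1\p\varphi\,(\p\p_3v^3)^*-\frac1N\int\p\varphi\,K\cdot(\p_3\p v)^*.
\end{align*}
In the same way, the third term on the right equals
\[
\int\p(G_1\p\varphi)\,(\p_3v^3)^*-\frac1N\int G_1(\p\varphi)^2(\p_3^2v^3)^*.
\]
We use $\p_3v^3=-\D_h\cdot v_h$ again. All terms except $N\int\p G_1(\p v^3)^*$ are then bounded by
\[
C\int\Big(\big(|\p G||\sigma|+|G||\D_h\sigma|\big)|(\D_hv)^*|+N^{-1}|G||\D_hw|^2|(\D\D_hv)^*|\Big).
\]
By \eqref{err1}-\eqref{err3}, this is at most $CZI^{1/2}+CI$.

The remaining term is combined with the term of order $N$ in \eqref{step2}. By \eqref{R}, $\p G_1-\ell_1=-\dv\p\mathcal R_1$. Hence \eqref{R1} gives
\[
N\int(\p G_1-\ell_1)(\p v^3)^*=\int N\p\mathcal R_1\cdot\D[(\p v^3)^*]\leq CI_2^{1/2}Z.
\]

{\it Step 4. Convection.} Let $\mathcal T(a,b,b')=\sum_{i=1}^2\int(\p_ia\cdot\D b)\cdot\p_ib'$. Then
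\[
\mathcal T(v,v,v)=\mathcal T(v^f,v,v)+\mathcal T(v^s,v,v^f)+\mathcal T(v^s,v^f,v^s)+\mathcal T(v^s,v^s,v^s).
\]
The $2\times2$ matrix $P=\D_hv^s$ is trace free, so $P^2=-(\det P)I$. Thus the last integrand, which is $\operatorname{tr}(P^TP^2)$, vanishes. Since $v^s$ is horizontal, each of the other three terms contains the factor $\D_hv^f$. By \eqref{tri} with $a=\D_hv^f$, each is bounded by $CI_1$.

Adding \eqref{step2} and \eqref{step3} and summing over $\p=\p_1,\p_2$, we arrive at
\[
\frac d{dt}Y^2+Z^2\leq C\e Z^2+CZI^{1/2}+CI.
\]
This proves \eqref{key} for small $\e$.
\end{proof}

The number $\e$ is now fixed. Let the data satisfy \eqref{data}. By Sobolev embedding and interpolation, $\Lambda(0)\leq CMN^{-1/2}$. For large $N$, \eqref{H} gives $\|q(0)\|_{H^1}\leq CM$. Hence
\[
E(0)+Y(0)^2\leq C_0M^2
\]
with $C_0=C_0(k_1,k_2,k_3)$. In the rest of this section and in the next two sections, $N$ is large depending on $M$, and we assume that
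\begin{equation}\label{boot}
\Lambda\leq\e\quad\text{and}\quad Y^2\leq C_0M^2+2\qquad\text{on }[0,T_1),\quad T_1\leq T^*.
\end{equation}
All constants will be independent of $T_1$.

\begin{prop}\label{bounds}
Under \eqref{boot},
\begin{equation}\label{apriori}
\sup_{0\leq t<T_1}\big(E+tY^2\big)+\int_0^{T_1}\big(D^2+Z^2+\|v\|_6^6+\|\omega\|_6^6\big)dt\leq C_M.
\end{equation}
\end{prop}
\begin{proof}
Lemma \ref{energy} bounds $E$ and $\int D^2$, and then \eqref{om} gives the $L^6$ bounds. Since $\|\D_hv\|_3^2+\|\D_h\omega\|_3^2\leq CYZ$, we have
\[
I_1\leq CD^{1/3}Y^{7/6}Z^{3/2},\qquad I_2\leq CD^{2/3}Y^{7/3}Z.
\]
Young's inequality, \eqref{boot} and $Y\leq CD$ turn \eqref{key} into
\[
\frac d{dt}Y^2+\tfrac14Z^2\leq CD^{4/3}Y^{14/3}+CN^{-2/3}D^2Y^{16/3}\leq C_MD^2Y^2.
\]
This bounds $\int Z^2$. By Gronwall's inequality it also gives $Y(t)^2\leq C_MY(s)^2$ for $s\leq t$. Integrating in $s$, we obtain $tY(t)^2\leq C_M\int_0^tD^2\leq C_M$.
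\end{proof}

\section{\bf Dispersive estimates}

\begin{lemma}\label{wave}
Under \eqref{boot}, regard $v^3$ and $\varphi$ as functions on the same copy of $\R^3$. Let $c_0=\sqrt{2k_2}$, $|D_h|=(-\Delta_h)^{1/2}$ and $z=v^3+ic_0|D_h|\varphi$. Then
\begin{equation}\label{half}
\p_tz+ic_0N|D_h|z=\mathcal F,\qquad\|\mathcal F\|_{H^{-3}}\leq C_M(1+D).
\end{equation}
\end{lemma}
\begin{proof}
The energy bound gives $\|v\|+\|q\|+\|\varphi\|_6\leq C_M$. For $0\leq s\leq1$, the maps $X_s(y)=y-sN^{-1}\varphi(y)e_3$ are diffeomorphisms with Jacobians close to $1$, and
\begin{equation}\label{shift}
N(a^*-a)=-\varphi\int_0^1(\p_3a)\circ X_s\,ds.
\end{equation}
Thus $N((v^3)^*-v^3)$ and $v_h^*\cdot\D_h\varphi$ are bounded by $C_MD$ in $L^{3/2}\subset H^{-1}$. The first component of \eqref{weq} gives
\begin{equation}\label{w1}
\|\p_t\varphi+Nv^3\|_{H^{-1}}\leq C_MD.
\end{equation}
By \eqref{force} and \eqref{shift},
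\[
\Big|\int f\cdot\zeta-N\int G_1\zeta^3\Big|\leq C\|G\|\big(\|\varphi\|_6\|\D\zeta\|_3+\|q\|\|\zeta\|_\infty\big)\leq C_MD\|\zeta\|_{H^2}.
\]
By \eqref{R}, \eqref{R1} and $L^1\subset H^{-2}$, we also have $N\|G_1-(Lw)_1\|_{H^{-3}}\leq C_M$.

It remains to identify $(Lw)_1=-2\dv\mathcal J$. Put $\Gamma=n\otimes m+m\otimes n$, so that $\p_3\Gamma=-2N(n\otimes n-m\otimes m)$. From \eqref{L},
\[
\mathcal J-k_2\D\varphi=k_1Sm+\kappa Bn-k_2\p_m\psi\,e_3-\frac{k_2}{2N}\big(\p_3(\Gamma\D_h\varphi)-\Gamma\p_3\D_h\varphi\big).
\]
By \eqref{ell}, $N\|\mathcal J-k_2\D\varphi\|_{H^{-1}}\leq C_M(1+D)$. Altogether,
\[
\|f+c_0^2N\Delta\varphi\,e_3\|_{H^{-3}}\leq C_M(1+D).
\]
Apply $\mathbb P$ to \eqref{mom}. The terms $\Delta v$ and $\dv(v\otimes v)$ are bounded by $C_M$ in $H^{-3}$, and the third component of $\mathbb P(\Delta\varphi\,e_3)$ is $\Delta_h\varphi$. Therefore
\[
\|\p_tv^3+c_0^2N\Delta_h\varphi\|_{H^{-3}}\leq C_M(1+D).
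\]
Together with \eqref{w1}, this is \eqref{half}.
\end{proof}

\begin{prop}\label{disp}
Fix $T>0$, and let $\Omega=\R^3\times(0,\min\{T,T_1\})$. Under \eqref{boot},
\begin{equation}\label{small}
\|\omega\|_{L^4(\Omega)}+\|\omega\|_{L^5(\Omega)}+\|\D_h\omega\|_{L^3(\Omega)}\leq\eta(N),
\end{equation}
where $\eta(N)\to0$ as $N\to\infty$, and the function $\eta$ depends only on $M,T,k_1,k_2,k_3$.
\end{prop}
\begin{proof}
In this proof constants may depend on $M$ and $T$, and space-time norms are taken over $\Omega$. For $\delta\in(0,1)$, choose an even function $\chi\in C_0^\infty(\{\xi_h\neq0\})$ with $0\leq\chi\leq1$, which equals $1$ on $\{|\xi|\leq\delta^{-1},\,|\xi_h|\geq\delta\}$. Let $P_\delta$ be the Fourier multiplier with symbol $\chi$, and put
\[
\mathcal U(t)=(1-\Delta)^{3/2}P_\delta\,e^{-ic_0Nt|D_h|}.
\]
Stationary phase in $\xi_h\in\R^2$ gives the usual decay for the two dimensional wave equation,
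\[
\|\mathcal U(t)\mathcal U(s)^{*}\|_{L^1\to L^\infty}\leq C_\delta(1+N|t-s|)^{-1/2},
\]
where the star now denotes the adjoint. The right side has integral at most $C_\delta N^{-1/2}$ over $|t-s|\leq T$. By Young's inequality in time and the $TT^*$ argument,
\[
\|\mathcal U(\cdot)a\|_{L^2(0,T;L^\infty)}\leq C_\delta N^{-1/4}\|a\|.
\]
We apply Duhamel's formula to \eqref{half}. By Minkowski's inequality and \eqref{apriori},
\[
\|P_\delta z\|_{L^2_tL^\infty_x}\leq C_\delta N^{-1/4}\big(\|z(0)\|+\|\mathcal F\|_{L^1_tH^{-3}}\big)\leq C_\delta N^{-1/4}.
\]
The real and imaginary parts of $P_\delta z$ are $P_\delta v^3$ and $c_0|D_h|P_\delta\varphi$.

Let $\omega'=(v^f,\D\varphi)$. Since $\D\cdot v=0$, we have $\widehat{v^f}=(-\xi_3\xi_h/|\xi_h|^2,1)\,\widehat{v^3}$. So $\omega'$ is obtained from $(v^3,|D_h|\varphi)$ by multipliers which are smooth near the support of $\chi$. Hence $\|P_\delta\omega'\|_{L^2_tL^\infty_x}\leq C_\delta N^{-1/4}$. With the energy bound, this gives
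\[
\|P_\delta\omega'\|_{L^4(\Omega)}\leq C_\delta N^{-1/8}.
\]

The rest of $\omega$ consists of three parts. The part of $(1-P_\delta)\omega'$ with $|\xi|>\delta^{-1}$ has $L^2(\R^3)$ norm at most $C\delta D$. The other part of $(1-P_\delta)\omega'$ has frequencies in $\{|\xi_h|<\delta,\,|\xi_3|\leq\delta^{-1}\}$, a set of measure $2\pi\delta$. By Bernstein's inequality, its $L^4(\R^3)$ norm is at most $C\delta^{1/4}$. Finally, $\|(\D_h\psi,S,B)\|\leq CD/N$ by \eqref{ell}. Thus $\omega=\omega_1+\omega_2$ with
\[
\|\omega_1\|_{L^2(\Omega)}\leq C(\delta+N^{-1}),\qquad\|\omega_2\|_{L^4(\Omega)}\leq C\delta^{1/4}+C_\delta N^{-1/8}.
\]
By \eqref{apriori}, $\omega$ is bounded in $L^2(\Omega)\cap L^6(\Omega)$. Moreover,
\[
\|\omega\|_{L^4(\Omega)}^4\leq\|\omega_1\|_{L^2(\Omega)}\|\omega\|_{L^6(\Omega)}^3+\|\omega_2\|_{L^4(\Omega)}\|\omega\|_{L^4(\Omega)}^3.
\]
Letting $N\to\infty$ and then $\delta\to0$ proves the claim in $L^4(\Omega)$. Interpolation with $L^6(\Omega)$ proves it in $L^5(\Omega)$.

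For the last term in \eqref{small}, an integration by parts gives
\[
\|\D_h\omega\|_{L^{8/3}(\Omega)}^2\leq C\|\omega\|_{L^4(\Omega)}\|\D_h^2\omega\|_{L^2(\Omega)}.
\]
The right side tends to zero by \eqref{om} and \eqref{apriori}. Also $\|\D_h\omega\|_{10/3}^{10/3}\leq CY^{4/3}Z^2$, so $\D_h\omega$ is bounded in $L^{10/3}(\Omega)$. Interpolation completes the proof.
\end{proof}

\section{\bf Higher regularity estimates}

\begin{lemma}\label{pitch}
Under \eqref{boot}, for all $t<T_1$,
\begin{equation}\label{Lam}
\Lambda(t)\leq C_M\big(N^{-1/6}Y(t)^{2/3}\big)^{2/11}.
\end{equation}
\end{lemma}
\begin{proof}
Set
\[
\tilde v(x,t)=N^{-1}v(x/N,t/N^2),\qquad\tilde U=(\tilde\Phi,\tilde\Psi)=(\Phi,\Psi)(x/N,t/N^2).
\]
These functions solve \eqref{para} with $N=1$. Since $\Lambda\leq\e$, the function $V=(\tilde v,\D\tilde U,\tilde\Psi)$ is bounded in $C^1(\R^3)$, uniformly in time. By \eqref{data}, $(\tilde v,\D\tilde U)(0)$ has $C^2$ norm at most $CM/N\leq1$. We claim that
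\begin{equation}\label{holder}
\|\D V(t)\|_{C^{1/2}(\R^3)}\leq C.
\end{equation}

For the velocity, the tensor $\tilde v\otimes\tilde v+\Sigma$ is bounded in $C^1$. The Oseen kernel satisfies
\[
\|e^{s\Delta}\mathbb P\dv a\|_{C^{1/2}}\leq Cs^{-3/4}\|a\|_\infty,\qquad0<s\leq1.
\]
Duhamel's formula for $\D\tilde v$, starting from the time $\max\{0,t-1\}$, therefore bounds $\D\tilde v(t)$ in $C^{1/2}$.

For the director, $\p_t\tilde U$ is bounded by \eqref{para}. So the principal coefficients are bounded and Lipschitz in $(x,t)$. Each derivative $\p_j\tilde U$ is a bounded solution of a uniformly parabolic system with these coefficients and a bounded right side. For such systems, the local $L^r$ estimate \cite{So} bounds the $W^{2,1}_r$ norm on a cylinder by the $L^r$ norms of the solution and of the right side on a larger cylinder. When the cylinder meets $t=0$, the local $W^{2,r}$ norm of the datum is added. Taking $r=10$ and using the parabolic Sobolev embedding, we bound $\D^2\tilde U(t)$ in $C^{1/2}$. This proves \eqref{holder}.

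Let $\tilde q(y,t)=N^{-1}q(y/N,t/N^2)$. By \eqref{sob} and scaling,
\[
\|(\tilde v,\tilde q)\|_{L^2_3L^6_h}=N^{-1/6}\|(v,q)\|_{L^2_3L^6_h}\leq C_M\mu,\qquad\mu=N^{-1/6}Y^{2/3}.
\]
The functions $\tilde v$ and $\tilde q$ are uniformly Lipschitz by \eqref{point}. If such a function has modulus $\lambda$ at one point, its $L^2_3L^6_h$ norm is at least $c\lambda^{11/6}$. With \eqref{H}, it follows that $\|V\|_\infty\leq C_M\mu^{6/11}$. Interpolation with \eqref{holder} gives $\|\D V\|_\infty\leq C\|V\|_\infty^{1/3}\leq C_M\mu^{2/11}$. This proves \eqref{Lam}.
\end{proof}

\section{\bf Existence of global solutions}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Consider the maximal solution of Lemma \ref{local}. For large $N$ we have $\Lambda(0)\leq\e/2$ and $Y(0)^2\leq C_0M^2$. Let $T_1\in(0,T^*]$ be the largest time for which \eqref{boot} holds. We show that both bounds in \eqref{boot} can be improved.

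By Proposition \ref{bounds}, $tY(t)^2\leq C_M$. So we can fix $T$, depending only on $M$ and the Frank constants, such that
\begin{equation}\label{late}
Y(t)^2\leq1\qquad\text{for }T\leq t<T_1.
\end{equation}
For earlier times we use Lemma \ref{horizontal}, with $\Omega$ as in Proposition \ref{disp}. By \eqref{boot} and \eqref{apriori}, $D$ and $Z$ are bounded in $L^2_t$, the functions $v$ and $\sigma$ are bounded in $L^6(\Omega)$, and $\D_hv$ is bounded in $L^{10/3}(\Omega)$. Integrating over $(0,\min\{T,T_1\})$ and using H\"older's inequality, we obtain
\begin{align*}
\int I_1\,dt&\leq C_M\|D\|_{L^2_t}^{1/3}\|Z\|_{L^2_t}\|\D_h\omega\|_{L^3(\Omega)}\leq C_M\eta(N),\\
\int I_2\,dt&\leq C\|\sigma\|_{L^5(\Omega)}^2\|\D_hv\|_{L^{10/3}(\Omega)}^2+C\|(v,\sigma)\|_{L^6(\Omega)}^2\|\D_h\sigma\|_{L^3(\Omega)}^2\leq C_M\eta(N)^2,\\
\int I_3\,dt&\leq C_MN^{-2/5}\|D\|_{L^2_t}^{6/5}\|Z\|_{L^2_t}^{4/5}\leq C_MN^{-2/5}.
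\end{align*}
If $N_0$ is large enough, \eqref{key} and \eqref{late} now give
\[
Y^2\leq C_0M^2+1\qquad\text{on }[0,T_1).
\]
After increasing $N_0$, Lemma \ref{pitch} gives $\Lambda\leq\e/2$ on $[0,T_1)$. By continuity, $T_1=T^*$. Lemma \ref{local} then gives $T^*=\infty$, which proves (i).

Part (ii) follows from \eqref{boot} and \eqref{apriori}. Since $Y(t)\to0$, Lemma \ref{pitch} shows that $\Lambda(t)\to0$ as $t\to\infty$. Moreover, $\|\Phi\|_\infty\leq C\|\Phi\|_6^{2/3}\|\D\Phi\|_\infty^{1/3}$, and $\|\Phi\|_6$ is bounded by the energy. Hence $v$, $\Phi$ and $\Psi$ tend to zero uniformly, which proves (iii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Fix $T>0$, put $\Omega=\R^3\times(0,T)$, and write $v=v_N$. We have shown that \eqref{boot} holds with $T_1=\infty$. So Proposition \ref{disp} gives $v^f\to0$ and $\sigma\to0$ in $L^4(\Omega)$. By \eqref{apriori}, $v^s$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x\cap L^6(\Omega)$. Applying $\Pi$ to \eqref{mom}, we find
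\[
\p_tv^s-\Delta v^s+\Pi\dv(v^s\otimes v^s)=\Pi f-\Pi\dv(v\otimes v-v^s\otimes v^s).
\]
The difference $v\otimes v-v^s\otimes v^s$ tends to zero in $L^2(\Omega)$. Since $\Pi\zeta$ is horizontal, \eqref{force} gives
\[
\Big|\int\Pi f\cdot\zeta\Big|=\Big|\int K\cdot(\Pi\zeta)^*\Big|\leq C\|G\|\,\|\sigma\|_4\,\|\zeta\|_{H^1}.
\]
So the right side of the equation for $v^s$ tends to zero in $L^{4/3}(0,T;H^{-1})$. By the Aubin-Lions lemma, a subsequence of $v^s$ converges in $L^2(0,T;L^2_{loc})$ to a solution $\bar v$ of \eqref{limit} in the stated class.

If $a$ is the difference of $\bar v$ and another solution in this class, then $\p_ta\in L^2_tH^{-1}$ and
\[
\frac12\frac d{dt}\|a\|^2+\|\D a\|^2\leq\int|\bar v||a||\D a|\leq\frac12\|\D a\|^2+C\|\bar v\|_6^4\|a\|^2.
\]
Gronwall's inequality gives $a=0$. Hence $\bar v$ is unique, and the whole family $v_N=v^s+v^f$ converges to it.
\end{proof}

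\end{document}
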